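\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\PW}{\mathcal{PW}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
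\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Universal sampling and interpolation]{On universal sampling and interpolation in locally compact abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A point set is universal if its density alone decides for which regular spectra it is stable sampling or stable interpolating. Such sets are known to exist in groups that carry a simple model set. We determine all non-compact second countable locally compact abelian groups that have universal sets of every density. These are the groups with a factor $\R$, and the groups in which each quotient of two nested compact open subgroups is cyclic. The first class contains groups in which no set of finite local complexity is universal for sampling. In all remaining groups we find an arithmetic restriction on the density. In particular, $\Q_p^2$ and $\F_p((t))$ have no universal sets at all.
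\end{abstract}

\maketitle

\section{Background and plan of the article}

Landau's theorem bounds the density of a set on which band-limited functions can be sampled or interpolated. We ask in which groups a single set can meet this bound for all spectra at once.

\subsection{Function spaces}

Throughout, $G$ is a non-compact, second countable, locally compact abelian (LCA) group. Both $G$ and its dual $\widehat G$ are written additively, and their Haar measures $\theta_G,\theta_{\widehat G}$ are normalized so that Plancherel's identity holds. For relatively compact measurable $K\subset\widehat G$, the Paley--Wiener space $\PW_K$ consists of the continuous $f\in L^2(G)$ whose Fourier transform vanishes almost everywhere off $K$.

\begin{defi}[Stable sampling and stable interpolation]
Let $\Lambda\subset G$ be uniformly discrete, and consider the bounded operator $\PW_K\to\ell^2(\Lambda)$, $f\mapsto f|_\Lambda$. We call $\Lambda$ \emph{stable sampling} for $\PW_K$ if this operator is bounded below, and \emph{stable interpolating} if it is onto.
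\end{defi}

\subsection{Landau's necessity conditions}

Densities are computed along van Hove sequences $(A_n)$, as in \cite[Sec.~1.3]{RS}. The set $\Lambda$ has \emph{Banach density} $D$ if $\card(\Lambda\cap(x+A_n))/\theta_G(A_n)\to D$ uniformly in $x\in G$. This does not depend on the sequence. The following result is due to Landau \cite{L67} in Euclidean space and to Gr\"ochenig, Kutyniok and Seip \cite{GKS} in LCA groups. For this formulation see \cite[Fact~1.7]{RS}.

\begin{fact}[Landau's necessity conditions]\label{fact:landau}
Let $\Lambda\subset G$ be uniformly discrete, let $(A_n)$ be a van Hove sequence, and put $d_n=\card(\Lambda\cap A_n)/\theta_G(A_n)$.
\begin{enumerate}
\item If $\Lambda$ is stable sampling for $\PW_K$, then $\liminf d_n\ge\theta_{\widehat G}(K)$.
\item If $\Lambda$ is stable interpolating for $\PW_K$, then $\limsup d_n\le\theta_{\widehat G}(K)$.\qed
\end{enumerate}
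\end{fact}

\subsection{Universal sets}

We call a number $D$ \emph{admissible} if $0<D<\theta_{\widehat G}(\widehat G)$. The upper bound is finite only for discrete $G$.

\begin{defi}[Universal sets]
Let $\Lambda\subset G$ be uniformly discrete, with admissible Banach density $D$.
\begin{enumerate}
\item $\Lambda$ is \emph{universal for sampling} if it is stable sampling for $\PW_K$ whenever $K$ is compact and $\theta_{\widehat G}(K)<D$.
\item $\Lambda$ is \emph{universal for interpolation} if it is stable interpolating for $\PW_K$ whenever $K$ is open, relatively compact and $\theta_{\widehat G}(K)>D$.
\end{enumerate}
We call $\Lambda$ \emph{universal} if it has both properties.
\end{defi}

Olevskii and Ulanovskii \cite{OU} discovered universal sets on the line, as small perturbations of $\Z$. Matei and Meyer \cite{MM} showed that simple model sets in $\R^d$ are universal. Their theorem was carried over to LCA groups by Agora, Antezana, Cabrelli and Matei \cite{AACM} and refined by Richard and Schumacher \cite[Thm.~1.9]{RS}. To state it, call a lattice $\cL\subset G\times\R$ \emph{complete} if it projects injectively and densely to both factors.

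\begin{fact}[Simple model sets]\label{fact:simple}
Let $\cL\subset G\times\R$ be a complete lattice and $I\subset\R$ a bounded interval of positive length. Then the model set $\{x\in G:(x,y)\in\cL\text{ for some }y\in I\}$ is universal, with Banach density $\dens(\cL)\,|I|$.\qed
\end{fact}

Complete lattices need not exist, and the structure theory behind this is developed in \cite{AACM}. For example, if a lattice in $\R\times(\Z/2\Z)^3\times\R$ projects injectively to the last factor, then it is isomorphic to $\Z^2$ and cannot map onto $(\Z/2\Z)^3$. Fact~\ref{fact:simple} leaves open whether such groups have universal sets.

Two related lines of work do not address this question. Sets of nearly critical density that depend on the spectrum are constructed in \cite{AAC,BV}. Universal completeness, without stability, is studied in \cite{BFLT}.

\subsection{Existence and non-existence of universal sets}

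Our main result is the following classification.

\begin{theorem}[Groups with universal sets]\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item For every admissible $D$, the group $G$ has a universal set of density $D$.
\item For every admissible $D$, it has a set of density $D$ that is universal for sampling.
\item For every admissible $D$, it has a set of density $D$ that is universal for interpolation.
\item Either $G$ has no compact open subgroup, or $N/N'$ is cyclic for all compact open subgroups $N'\subset N$ of $G$.
\end{enumerate}
\end{theorem}

By the structure theorem \cite[(24.30)]{HR}, we have $G\cong\R^n\times E$, where $E$ has a compact open subgroup. The first alternative in (iv) means that $n\ge1$. In that case nothing is required of $E$, and we prove a more precise statement.

\begin{theorem}[Groups with a Euclidean factor]\label{thm:euclid}
Let $G=\R^n\times E$ with $n\ge1$, let $C\subset E$ be a compact open subgroup, and let $0<\varepsilon<s/2$. Then there is a universal set consisting of exactly one point from each of the boxes
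\[
(sz+[-\varepsilon,\varepsilon]^n)\times(y+C),\qquad z\in\Z^n,\quad y+C\in E/C.
\]
Its Banach density is $D=1/(s^n\theta_E(C))$.
\end{theorem}

The necessity of (iv) comes from a restriction on individual densities.

\begin{theorem}[Arithmetic obstruction]\label{thm:obstruction}
Let $N'\subset N$ be compact open subgroups of $G$ with $N/N'\cong(\Z/p\Z)^2$ for a prime $p$. If a set of density $D$ is universal for sampling or universal for interpolation, then
\[
\dist\bigl(D\,\theta_G(N'),\Z\bigr)\le p^{-2}.
\]
\end{theorem}

\begin{cor}[Local fields]\label{cor:fields}
The additive groups of $\R$, $\C$ and $\Q_p$ have universal sets of every density. In the additive group of any other local field, no set is universal for sampling or for interpolation.
\end{cor}

\begin{remark}\leavevmode
\begin{enumerate}
\item Theorem~\ref{thm:euclid} applies to $\R\times(\Z/2\Z)^3$, to $\R\times\F_p((t))$, and to the adeles of any number field. It cannot be obtained from model sets, whatever the internal space, see Proposition~\ref{prop:flc}.
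\item When (iv) fails, Theorem~\ref{thm:obstruction} excludes an interval of densities, and sometimes all densities. We do not determine in general which of the remaining densities occur.
\end{enumerate}
\end{remark}

\subsection{Outline of the article}

Section~\ref{sec:periodic} collects standard tools for periodic sets. In Section~\ref{sec:euclid} we prove Theorem~\ref{thm:euclid}. The plan of perturbing periodic sets infinitely often, so that more and more determinants become nonzero, is taken from \cite{OU}. In a disconnected group these determinants may vanish under all small perturbations. We prevent this by keeping the points exactly equidistributed over the cosets of a shrinking sequence of open subgroups, and we deduce full rank from Rado's transversal theorem. Section~\ref{sec:cyclic} treats the cyclic case by means of Fact~\ref{fact:simple}. Section~\ref{sec:obstruction} contains the proof of Theorem~\ref{thm:obstruction}, and Section~\ref{sec:final} completes the classification.

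\section{Periodic sets and their perturbations}\label{sec:periodic}

In this section $H$ is a second countable LCA group with a translation invariant metric $\rho$, and $K\subset\widehat H$ is relatively compact and measurable.

\subsection{Small displacements}

The convolution device in the next proof also appears in \cite[Lem.~3.1]{RS}.

\begin{lemma}[Stability under displacement]\label{lem:displace}
Let $\Lambda\subset H$ be uniformly discrete and stable sampling for $\PW_K$. Then there are $\eta,a>0$ such that the operator
\[
\PW_K\to\ell^2(\Lambda),\qquad f\mapsto(f(\lambda+h_\lambda))_{\lambda\in\Lambda},
\]
is bounded below by $a$ whenever $\rho(h_\lambda,0)\le\eta$ for all $\lambda$. If instead $\Lambda$ is stable interpolating, there are $\eta,a>0$ such that all these operators have right inverses of norm at most $1/a$.
\end{lemma}

\begin{proof}
Choose a symmetric compact zero neighborhood $V$ such that the sets $\lambda+V+V$ are pairwise disjoint and $\operatorname{Re}\chi\ge1/2$ on $V$ for all $\chi\in K$. Put $v=\one_V/\theta_H(V)$. Since $|\widehat v|\ge1/2$ on $K$, each $f\in\PW_K$ can be written as $g*v$ with $\|g\|_2\le2\|f\|_2$. For $h\in V$, the Cauchy--Schwarz inequality gives
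\[
|f(\lambda+h)-f(\lambda)|\le\|v(\cdot+h)-v\|_2\,\|g\|_{L^2(\lambda+V+V)}.
\]
Squaring and summing over $\lambda$, we see that the displaced operator tends to the original one in norm as $\eta\to0$, uniformly in $(h_\lambda)$. Both claims follow.
\end{proof}

\subsection{Reduction to finite matrices}

Let $\Gamma\cong\Z^q$ be a lattice in $H$, of covolume $\theta_H(H/\Gamma)$. Its annihilator $\Gamma^\perp$ is a lattice in $\widehat H$. The \emph{fibers} of $K$ with respect to $\Gamma$ are the finite sets
\[
K_t=\{\chi\in K:\chi|_\Gamma=t\},\qquad t\in\widehat\Gamma.
\]
The following reduction is familiar from the theory of multi-tiles, compare \cite{AAC}.

\begin{lemma}[Fiber criterion]\label{lem:fiber}
Let $\Lambda$ be the union of $M$ distinct cosets $x_i+\Gamma$. Assume that the matrix $(\chi(x_i))_{i\le M,\,\chi\in S}$ has rank $\min(M,\card S)$ for every subset $S$ of the finite set $(K-K)\cap\Gamma^\perp$.
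\begin{enumerate}
\item If $\card K_t\le M$ for all $t$, then $\Lambda$ is stable sampling for $\PW_K$.
\item If $\card K_t\ge M$ for all $t$, then $\Lambda$ is stable interpolating for $\PW_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Weil's formula, with a suitable Haar measure on $\widehat\Gamma$,
\[
f(x_i+\gamma)=\int_{\widehat\Gamma}\Bigl(\sum_{\chi\in K_t}\widehat f(\chi)\chi(x_i)\Bigr)t(\gamma)\dd t\qquad(\gamma\in\Gamma).
\]
Hence, up to a constant factor, restriction to $\Lambda$ is unitarily equivalent to the direct integral of the matrices $(\chi(x_i))_{i\le M,\,\chi\in K_t}$. A nonempty fiber has the form $\chi_0+S$ with $S\subset(K-K)\cap\Gamma^\perp$, and passing from it to $S$ only multiplies the rows by unimodular numbers. So only finitely many singular values occur. In case (i) all the matrices are injective, and in case (ii) they are all surjective.
\end{proof}

\begin{lemma}[Fibers for long periods]\label{lem:long}
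Let $D>0$. If $K$ is compact and $\theta_{\widehat H}(K)<D$, then for all large $m$ each fiber of $K$ with respect to $m\Gamma$ has fewer than $D\,\theta_H(H/m\Gamma)$ elements. If $K$ is open and $\theta_{\widehat H}(K)>D$, then for all large $m$ each such fiber has more than $D\,\theta_H(H/m\Gamma)$ elements.
\end{lemma}

\begin{proof}
Choose $\varphi\in C_c(\widehat H)$ with $\varphi\ge\one_K$ and $\int\varphi<D$ in the first case, and with $\varphi\le\one_K$ and $\int\varphi>D$ in the second. The function $\Phi(t)=\sum_{\chi|_\Gamma=t}\varphi(\chi)$ is continuous on the torus $\widehat\Gamma$, with mean value $\theta_H(H/\Gamma)\int\varphi$. A fiber with respect to $m\Gamma$ is the union of the $K_t$, where $t$ runs through a coset of the $m$-torsion subgroup of $\widehat\Gamma$. The averages of $\Phi$ over these cosets are Riemann sums with $m^q$ terms, and they converge uniformly to the mean value. Since $\theta_H(H/m\Gamma)=m^q\theta_H(H/\Gamma)$, the claim follows.
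\end{proof}

\section{Universal sets in groups with a Euclidean factor}\label{sec:euclid}

We keep the notation of Theorem~\ref{thm:euclid} and fix a complete translation invariant metric $\rho$ on $G$. The identity component of $G$ is $G^0=\R^n\times C^0$, where $C^0$ is that of $C$.

\subsection{Approximating subgroups and spectra}\label{sec:setup}

The groups $E/C$ and $\widehat C$ are countable. Choose open subgroups $C=E_0\subset E_1\subset\dots$ with union $E$ such that each $E_k/C$ is finitely generated. Choose also an increasing sequence of finitely generated subgroups with union $\widehat C$, starting with the trivial group, and let $C=U_0\supset U_1\supset\dots$ be their annihilators. We regard $U_k$ as a subgroup of $G$ and put
\[
H_k=\R^n\times E_k,\qquad O_k=U_k+G^0.
\]
Since $C/U_k$ is a compact Lie group, $O_k$ is an open subgroup of finite index in $H_0$. The compact groups $U_k\subset G$ and $H_k^\perp\subset\widehat G$ decrease to $\{0\}$. Each compact subset of $\widehat G$ lies in $U_k^\perp$ for large $k$.

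Fix a countable base of relatively compact open sets in $\widehat G$. Let $V_1,V_2,\dots$ enumerate those finite unions $V$ of base sets for which $\theta_{\widehat G}(\cl V)<D$ or $\theta_{\widehat G}(V)>D$. Accordingly, put
\[
K_k=\cl(V_k)+H_k^\perp\qquad\text{or}\qquad K_k=\{\chi\in\widehat G:\chi+H_k^\perp\subset V_k\}.
\]
We replace $(H_k,U_k)_{k\ge1}$ by a sufficiently fast subsequence. Then $K_k\subset U_k^\perp$, and $K_k$ is compact of measure less than $D$ in the first case, and open of measure greater than $D$ in the second.

By regularity of Haar measure, every compact set of measure less than $D$ lies in some $K_k$ of the first kind. Every open set of measure greater than $D$ contains some $K_k$ of the second kind. It therefore suffices to find one set that is stable sampling for all spectra of the first kind and stable interpolating for all spectra of the second kind.

The set $K_k$ is invariant under $H_k^\perp$. Its image $K_k'$ in $\widehat{H_k}=\widehat G/H_k^\perp$ has the same measure, when $H_k$ carries the restriction of $\theta_G$. Splitting a function along the cosets of the open subgroup $H_k$ gives an orthogonal decomposition
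\begin{equation}\label{eq:cosets}
\PW_{K_k}(G)\cong\bigoplus_{G/H_k}\PW_{K_k'}(H_k).
\end{equation}
All functions in these spaces are invariant under $U_k$.

\subsection{Equidistributed periodic sets}

\begin{defi}[Level]
A set $\Lambda\subset H_k$ has \emph{level $k$} if the following hold.
\begin{enumerate}[label=(\alph*)]
\item It consists of exactly one point from each box $(sz+(-\varepsilon,\varepsilon)^n)\times(y+C)$ with $z\in\Z^n$ and $y+C\in E_k/C$.
\item It is invariant under a lattice $\Gamma=\ell s\Z^n\times\Delta$. Here $\ell\in\N$, and $\Delta\subset E_k$ is a free abelian group such that $\Delta\cap C=\{0\}$ and $\Delta+C$ has finite index in $E_k$.
\item All cosets of $O_k$ in $H_k$ contain the same number of points of $\Lambda$, counted modulo $\ell s\Z^n$.
\end{enumerate}
\end{defi}

For instance, $s\Z^n\times\{0\}$ has level $0$. Conditions (b) and (c) persist when $\Gamma$ is replaced by $m\Gamma$. By (a), the number of points modulo $\Gamma$ is
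\begin{equation}\label{eq:count}
M=D\,\theta_G(H_k/\Gamma).
\end{equation}

The next lemma raises the level by moves that functions invariant under $U_k$ do not see. It is here that we use $n\ge1$.

\begin{lemma}[Raising the level]\label{lem:raise}
Let $\Lambda$ have level $k$. Then there is a set $\Lambda'$ of level $k+1$ with the following property. On each coset of $H_k$ in $H_{k+1}$, it arises from a translate $y+\Lambda$ by moving every point by an element of $U_k$. On $H_k$ itself we may take $y=0$.
\end{lemma}

\begin{proof}
Let $\Delta'\subset E_{k+1}$ be a free abelian group generated by lifts of a maximal independent family in $E_{k+1}/E_k$. Let $T\ni0$ be a set of representatives of the finite group $E_{k+1}/(E_k+\Delta')$. The set $\Lambda+\Delta'+T$ meets each coset of $H_k$ in $H_{k+1}$ in one translate of $\Lambda$. It satisfies (a) and (b) in $H_{k+1}$, with $\Delta\oplus\Delta'$ in place of $\Delta$, and it is equidistributed over the cosets of $O_k$.

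Put $m=[O_k:O_{k+1}]$. Since $O_k=U_k+G^0$ and $G^0\subset O_{k+1}$, there are representatives $u_0,\dots,u_{m-1}\in U_k$ of $O_k/O_{k+1}$. Move each point in a box with label $z=(z_1,\dots,z_n)$ by $u_j$, where $j\equiv\lfloor z_1/\ell\rfloor \pmod m$. The points stay in their boxes, and the resulting set $\Lambda'$ is invariant under $m\ell s\Z^n\times(\Delta\oplus\Delta')$.

Each old point modulo $\ell s\Z^n$ yields $m^n$ new points modulo $m\ell s\Z^n$. Exactly $m^{n-1}$ of them lie in each of the $m$ cosets of $O_{k+1}$ inside its coset of $O_k$. This proves (c).
\end{proof}

\subsection{Generic rank}

We use the defect form of Rado's theorem \cite{Rado}, see \cite[Sec.~11.2]{Oxley}.

\begin{fact}[Rado's theorem]\label{fact:rado}
Let $A_1,\dots,A_M$ be nonempty subsets of a finite-dimensional vector space. The largest rank of a family $v_1\in A_1,\dots,v_M\in A_M$ equals
\[
\min_{J\subset\{1,\dots,M\}}\Bigl(\dim\operatorname{span}\bigcup_{i\in J}A_i+M-\card J\Bigr).
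\]
\end{fact}

The theorem is usually stated for finite sets. The general case follows on replacing each $A_i$ by a finite subset with the same span. We combine it with a trace estimate of the kind used for discrete uncertainty principles, compare \cite{DS}.

\begin{lemma}[Generic rank]\label{lem:rank}
Let $\Lambda$ have level $k$, and let $x_1,\dots,x_M$ represent its points modulo $\Gamma$. Let $S$ be a finite set of characters of $H_k$ that are trivial on $\Gamma$ and on $U_k$. Then for all $(h_1,\dots,h_M)$ in a dense open subset of $(G^0)^M$, the matrix $(\chi(x_i+h_i))_{i\le M,\,\chi\in S}$ has rank $\min(M,\card S)$.
\end{lemma}

\begin{proof}
Equip the compact group $Q=H_k/\Gamma$ with its Haar probability measure. Put $v(x)=(\chi(x))_{\chi\in S}\in\C^S$, and let
\[
A_i=v(x_i+G^0)=v(x_i+O_k+\Gamma).
\]
We have $\Gamma\cap O_k=\ell s\Z^n$. So by (c), the points $x_i$ are equally distributed among the finitely many cosets of $O_k+\Gamma$ in $H_k$. Hence for $J\subset\{1,\dots,M\}$, the set
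\[
X_J=\bigcup_{i\in J}(x_i+O_k+\Gamma)/\Gamma\subset Q
\]
has measure at least $\beta=\card J/M$.

By orthogonality of characters, the matrix $P=\int_{X_J}v(x)v(x)^*\dd x$ satisfies $0\le P\le\mathrm{Id}$. Its trace is at least $\beta\card S$, and therefore so is its rank. Its range lies in the span of $\bigcup_{i\in J}A_i$. Thus
\[
\dim\operatorname{span}\bigcup_{i\in J}A_i+M-\card J\ge\beta\card S+(1-\beta)M\ge\min(M,\card S).
\]
By Fact~\ref{fact:rado}, some minor of order $\min(M,\card S)$ is nonzero for some $(h_1,\dots,h_M)$.

This minor is a trigonometric polynomial on the compact connected group $(G^0/\ell s\Z^n)^M$. It therefore factors through an open homomorphism from $(G^0)^M$ onto a torus, on which it is real analytic. So its zero set is closed and nowhere dense.
\end{proof}

\begin{prop}[One spectrum]\label{prop:one}
Let $\Lambda$ have level $k\ge1$ and let $\delta>0$. Moving each point by a distance at most $\delta$, we can obtain a set of level $k$ that is stable sampling for $\PW_{K_k'}(H_k)$ if $K_k$ is of the first kind, and stable interpolating if $K_k$ is of the second kind.
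\end{prop}

\begin{proof}
Replace $\Gamma$ by a large multiple. By Lemma~\ref{lem:long} and Eqn.~\eqref{eq:count}, all fibers of $K_k'$ then have at most $M$ elements in the first case and at least $M$ elements in the second.

The characters in $(K_k'-K_k')\cap\Gamma^\perp$ are trivial on $U_k$. Apply Lemma~\ref{lem:rank} to the finitely many subsets of this set. We obtain arbitrarily small $h_i\in G^0$ such that $\bigcup_i(x_i+h_i+\Gamma)$ satisfies the assumption of Lemma~\ref{lem:fiber}. If the $h_i$ are small enough, the points stay in their boxes. Condition (c) is preserved because $G^0\subset O_k$.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
Start with $\Lambda_0=s\Z^n\times\{0\}$ and $\eta_0=1$. Given $\Lambda_{k-1}$, apply Lemma~\ref{lem:raise} and then Proposition~\ref{prop:one} with
\[
\delta=2^{-k}\min(\eta_0,\dots,\eta_{k-1}).
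\]
This gives a set $\Lambda_k$ of level $k$. Let $\eta_k,a_k$ be the constants that Lemma~\ref{lem:displace} assigns to $\Lambda_k$ and $\PW_{K_k'}(H_k)$.

Every box lies in $H_k$ for all large $k$, and then contains one point of $\Lambda_k$. From stage $k$ to any later stage, this point moves by an element of $U_k$ plus an element of distance at most $2^{-k}$ from $0$. So it converges to a point of the closed box. Let $\Lambda$ be the set of these limits.

The set $\Lambda$ is uniformly discrete, since $2\varepsilon<s$ and $C$ is open. It has one point in each of the sets $(sz+[-s/2,s/2)^n)\times(y+C)$. These sets have measure $1/D$ and tile $G$, so $\Lambda$ has Banach density $D$.

Now fix $k\ge1$. By induction on $l\ge k$, the part of $\Lambda_l$ in any coset of $H_k$ in $H_l$ is a displaced translate of $\Lambda_k$. The displacements from Lemma~\ref{lem:raise} add up to elements of $U_k$. Those from Proposition~\ref{prop:one} have total size at most $\sum_{j>k}2^{-j}\eta_k\le\eta_k$. In the limit, the part of $\Lambda$ in any coset of $H_k$ has the form
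\[
\{y+\lambda+u_\lambda+h_\lambda:\lambda\in\Lambda_k\},\qquad u_\lambda\in U_k,\quad\rho(h_\lambda,0)\le\eta_k.
\]
The elements $u_\lambda$ do not affect the values of functions in $\PW_{K_k}$. Hence Lemma~\ref{lem:displace} applies to each summand in Eqn.~\eqref{eq:cosets}, always with the same constant $a_k$. Thus $\Lambda$ is stable sampling for $\PW_{K_k}$ if $K_k$ is of the first kind, and stable interpolating otherwise. By Section~\ref{sec:setup}, it is universal.
\end{proof}

\subsection{Comparison with model sets}

A set $\Lambda$ has \emph{finite local complexity} if $\Lambda-\Lambda$ meets every compact set in finitely many points. All model sets have this property. The following example shows that it cannot be required in Theorem~\ref{thm:euclid}.

\begin{prop}\label{prop:flc}
In $G=\R\times(\Z/2\Z)^{\N}$, no set of finite local complexity is universal for sampling.
\end{prop}

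\begin{proof}
Let $\Lambda$ have finite local complexity and positive Banach density. Order its points by their first coordinates. The gaps are bounded, so only finitely many differences of consecutive points occur. Hence the second coordinates lie in a coset $c_0+F$ of a finite subgroup $F$. Choose a nontrivial character $\chi$ of $(\Z/2\Z)^\N$ that is trivial on $F$. For any compact interval $I$ and any nonzero $g\in\PW_I(\R)$, the nonzero function $g(x)(1-\chi(c-c_0))$ vanishes on $\Lambda$. Its spectrum lies in $I\times\{0,\chi\}$, which has arbitrarily small measure.
\end{proof}

\section{Simple model sets in the cyclic case}\label{sec:cyclic}

In this section $G$ has a compact open subgroup, and $N/N'$ is cyclic for all compact open subgroups $N'\subset N$. Equivalently, all finite subgroups of $\widehat N$ are cyclic, for every compact open subgroup $N$. The next result is close to the structure theory in \cite{AACM}. We give a direct proof in the generality that we need.

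\begin{prop}[Existence of a complete lattice]\label{prop:lattice}
If $G$ is not discrete, then $G\times\R$ contains a complete lattice.
\end{prop}

\begin{proof}
Fix a compact open subgroup $C_0$, and let $B$ be the preimage of the torsion subgroup of $G/C_0$. Write $B$ as the union of a finite or infinite chain $C_0\subset C_1\subset\dots$ of compact open subgroups in which each step has prime index. Call $a\in C_k$ a \emph{generator} if $\Z a$ is dense in $C_k$.

\smallskip
\emph{Step 1: $C_0$ has a generator.} The torsion subgroup of $\widehat{C_0}$ is locally cyclic, so it embeds in $\Q/\Z$. Extend the embedding to a homomorphism $\alpha:\widehat{C_0}\to\R/\Z$. Since $\widehat{C_0}$ is countable, there is a homomorphism $\psi:\widehat{C_0}\to\R$ whose kernel is the torsion subgroup. For all but countably many $r\in\R$, the homomorphism $\alpha+r\psi$ into $\R/\Z$ is injective. By duality it corresponds to a generator $a_0$ of $C_0$.

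\smallskip
\emph{Step 2: compatible generators.} Let $a_k$ generate $C_k$, and put $p=[C_{k+1}:C_k]$. The dual of $C_{k+1}/pC_{k+1}$ has exponent $p$ and all its finite subgroups are cyclic, so it has at most $p$ elements. Hence $pC_{k+1}=C_k$, and we can choose $b\in C_{k+1}$ with $pb=a_k$.

We may assume that $b\notin C_k$. Indeed, if $b\in C_k$, then the closed subgroup $pC_k$ contains $a_k$ and so equals $C_k$. Take $c\in C_{k+1}\setminus C_k$, choose $c'\in C_k$ with $pc'=pc$, and replace $b$ by $b+c-c'$. Now $a_{k+1}=b$ generates $C_{k+1}$, and $pa_{k+1}=a_k$.

Put $m_k=[C_k:C_0]$ and $\cL_B=\bigcup_k\Z\,(a_k,1/m_k)$. This subgroup of $B\times\R$ projects injectively to $\R$. Since $a_k$ generates the group $C_k/C_0$ of order $m_k$, we have
\[
\cL_B\cap(C_0\times\R)=\Z\,(a_0,1),\qquad\cL_B+(C_0\times\R)=B\times\R.
\]

\smallskip
\emph{Step 3: extension to $G$.} The group $\Sigma=(B\times\R)/\cL_B\cong(C_0\times\R)/\Z\,(a_0,1)$ is compact, and the image of $\R$ is dense in it. So it is connected, and hence divisible \cite[(24.25)]{HR}. Therefore $\Sigma$ has an algebraic complement $\cL/\cL_B$ in $(G\times\R)/\cL_B$. It follows that
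\begin{equation}\label{eq:lattice}
\cL\cap(C_0\times\R)=\Z\,(a_0,1),\qquad\cL+(C_0\times\R)=G\times\R.
\end{equation}
As $C_0\times\R$ is open, $\cL$ is a lattice.

The group $G/B$ is countable and torsion free, so there is a homomorphism $\varphi:G\to\R$ with kernel $B$. It is continuous because $B$ is open. Apply to $\cL$ the automorphism $(x,y)\mapsto(x,y+r\varphi(x))$, which fixes $B\times\R$ pointwise. For all but countably many $r$, the new lattice projects injectively to $\R$. We denote it by $\cL$ again. It still satisfies Eqn.~\eqref{eq:lattice}.

The projection of $\cL$ to $G$ contains $a_0$ and meets every coset of $C_0$, so it is dense. It is injective because $a_0$, a generator of the infinite group $C_0$, has infinite order. Finally, $\cL/\Z\,(a_0,1)\cong G/C_0$ is infinite. So the projection of $\cL$ to $\R$ contains $\Z$ with infinite index, and is therefore dense.
\end{proof}

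\begin{prop}[Universal sets in the cyclic case]\label{prop:cyclic}
The group $G$ has universal sets of every admissible density.
\end{prop}

\begin{proof}
If $G$ is not discrete, combine Proposition~\ref{prop:lattice} with Fact~\ref{fact:simple}.

Let $G$ be discrete and $D$ admissible. Equip the circle $\T$ with its Haar probability measure. The non-discrete group $G\times\T$ satisfies the assumptions of this section, so it has a universal set $\Lambda$ of density $D$. For $K\subset\widehat G$, the space $\PW_{K\times\{0\}}$ consists of the functions in $\PW_K$, extended to be constant along $\T$. Since $\theta_{\widehat G}(\widehat G)>D$, the set $\Lambda$ is stable interpolating for the spectrum $\widehat G\times\{0\}$. Hence it projects injectively to $G$. Its projection has density $D$ and is universal.
\end{proof}

\section{The arithmetic obstruction}\label{sec:obstruction}

\subsection{Points in cosets of compact open subgroups}

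In finite cyclic groups, universal sets must be evenly spread over residue classes \cite{ACM,OSW}. We need an averaged version of this observation. Note that if $(A_n)$ is a van Hove sequence and $N$ is a compact open subgroup, then $(A_n+N)$ is again a van Hove sequence.

\begin{lemma}[Even distribution]\label{lem:even}
Let $\Lambda$ have density $D$ and be universal for sampling or for interpolation. Let $N$ be a compact open subgroup, put $u=D\,\theta_G(N)$, and let $(A_n)$ be a van Hove sequence of unions of cosets of $N$. Then the proportion of cosets in $A_n$ that contain $\lfloor u\rfloor$ or $\lceil u\rceil$ points of $\Lambda$ tends to $1$.
\end{lemma}

\begin{proof}
Let $c$ be the bounded function on $G/N$ that counts the points of $\Lambda$ in a coset. Write $\langle\,\cdot\,\rangle_n$ for the average over the cosets in $A_n$, so that $\langle c\rangle_n\to u$.

Each coset of $N^\perp$ in $\widehat G$ has measure $1/\theta_G(N)$. Since $D$ is admissible, there are at least $\lfloor u\rfloor+1$ such cosets. The measure $\theta_{\widehat G}$ has no atoms, because $G$ is not compact. If $K$ lies in a union of $j$ distinct cosets $\chi_i+N^\perp$, then every $f\in\PW_K$ decomposes as
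\begin{equation}\label{eq:split}
f=\sum_i\chi_if_i,\qquad f_i\text{ constant on each coset of }N.
\end{equation}
So the restrictions of $\PW_K$ to a coset of $N$ form a space of dimension at most $j$.

\smallskip
\emph{Sampling.} Let $j\in\{\lfloor u\rfloor,\lceil u\rceil\}$ be positive. Let $K$ be a compact subset of $j$ cosets of $N^\perp$ with $\theta_{\widehat G}(K)<D$. In each coset of $N$, consider the evaluation functionals on $\PW_K$ at the points of $\Lambda$. Among them, select a basis of their span whose determinant has maximal modulus. It has at most $\min(c,j)$ elements. By Cramer's rule, the remaining functionals are combinations of the selected ones with coefficients of modulus at most $1$.

Since $c$ is bounded, the selected points still form a stable sampling set for $\PW_K$. We apply Fact~\ref{fact:landau} and let $\theta_G(N)\theta_{\widehat G}(K)$ increase to $\min(u,j)$. This gives
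\[
\liminf_{n\to\infty}\langle\min(c,j)\rangle_n\ge\min(u,j).
\]
For $j=\lfloor u\rfloor$ we obtain $\langle(j-c)_+\rangle_n\to0$. For $j=\lceil u\rceil$ we obtain $\langle(c-j)_+\rangle_n\to0$, using $\langle c\rangle_n\to u$. The claim follows.

\smallskip
\emph{Interpolation.} Put $j=\lfloor u\rfloor$ and fix distinct cosets $\chi_0+N^\perp,\dots,\chi_j+N^\perp$. Their union is open and has measure greater than $D$. Interpolation for this spectrum forces $c\le j+1$ everywhere.

Next let $K_0\subset\chi_0+N^\perp$ be open with $\theta_G(N)\theta_{\widehat G}(K_0)>u-j$, and put
\[
K=K_0\cup\bigcup_{i=1}^j(\chi_i+N^\perp).
\]
Then $\Lambda$ is stable interpolating for $\PW_K$. In each coset of $N$ that contains $j+1$ points $\lambda_0,\dots,\lambda_j$ of $\Lambda$, choose a unit vector $w\in\C^{j+1}$ with $\sum_lw_l\chi_i(\lambda_l)=0$ for $1\le i\le j$. Let $\Lambda'$ be the set of the points $\lambda_0$ of these cosets. By Eqn.~\eqref{eq:split},
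\[
\sum_{l=0}^jw_lf(\lambda_l)=b_{\lambda_0}\,g(\lambda_0),\qquad g=\chi_0f_0\in\PW_{K_0},
\]
where $b_{\lambda_0}=\sum_lw_l\chi_0(\lambda_l-\lambda_0)$ satisfies $|b_{\lambda_0}|\le\sqrt{j+1}$.

As $f$ ranges over $\PW_K$, the left hand sides range over all of $\ell^2(\Lambda')$. In particular no $b_\lambda$ vanishes. Given $\varphi\in\ell^2(\Lambda')$, we can prescribe the values $b_\lambda\varphi(\lambda)$, and then $g=\varphi$ on $\Lambda'$. Thus $\Lambda'$ is stable interpolating for $\PW_{K_0}$. We apply Fact~\ref{fact:landau} and let $\theta_G(N)\theta_{\widehat G}(K_0)$ decrease to $u-j$. This gives
\[
\limsup_{n\to\infty}\langle\one_{\{c=j+1\}}\rangle_n\le u-j.
\]
Since $\one_{\{c<j\}}\le j+\one_{\{c=j+1\}}-c$, we obtain $\langle\one_{\{c<j\}}\rangle_n\to0$. If $u$ is an integer, the last display also disposes of the value $j+1$.
\end{proof}

\subsection{Subsets of a finite affine plane}

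\begin{lemma}\label{lem:plane}
Let $X\subset\F_p^2$ meet every affine line in $m$ or $m+1$ points. Then $X$ or its complement has at most one point.
\end{lemma}

\begin{proof}
Let $x\in X$ and $y\notin X$. The intersection numbers of the $p+1$ lines through $x$ add up to $\card X+p$. Those of the lines through $y$ add up to $\card X$. Discard the line through both points. The two sums still differ by $p$, and each has $p$ terms. So every line through $x$ that misses $y$ has $m+1$ points of $X$, and every line through $y$ that misses $x$ has $m$ points of $X$.

Consequently, a line that meets both $X$ and its complement contains one of these two sets entirely. Suppose that both sets have at least two points, and take such a line $L$. By symmetry we may assume $X\subset L$. Choose distinct $x,x'\in X$, a point $y\in L\setminus X$, and a point $z\notin L$. The line through $x$ and $z$ meets both sets, but it contains neither $x'$ nor $y$. This is a contradiction.
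\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Write $D\,\theta_G(N')=k+\delta$ with $k\in\Z$, and suppose that $p^{-2}<\delta<1-p^{-2}$. Take a van Hove sequence $(A_n)$ of unions of cosets of $N$.

Call a coset of $N$ \emph{good} if, for each of the finitely many subgroups $N'\subset N''\subset N$, every coset of $N''$ inside it contains $\lfloor D\theta_G(N'')\rfloor$ or $\lceil D\theta_G(N'')\rceil$ points of $\Lambda$. By Lemma~\ref{lem:even}, the proportion of good cosets in $A_n$ tends to $1$.

The cosets of $N'$ inside a good coset form an affine plane over $\F_p$, and each of them contains $k$ or $k+1$ points. Let $X$ be the set of those with $k+1$ points. The lines of the plane are the cosets of the subgroups $N''$ with $[N'':N']=p$. So every line meets $X$ in $\lfloor p\delta\rfloor$ or $\lceil p\delta\rceil$ points. By Lemma~\ref{lem:plane}, either $\card X\le1$ or $\card X\ge p^2-1$.

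We also have $\card X\in\{\lfloor p^2\delta\rfloor,\lceil p^2\delta\rceil\}$. Since $p^2-1\ge3$, the same alternative holds for all good cosets. But $\Lambda$ has density $D$, so the average of $\card X$ over the good cosets in $A_n$ tends to $p^2\delta$. This number lies strictly between $1$ and $p^2-1$, a contradiction.
\end{proof}

\section{The classification}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (iv). If $G$ has no compact open subgroup, then Theorem~\ref{thm:euclid} gives (i), as $s>0$ is arbitrary. Otherwise (i) follows from Proposition~\ref{prop:cyclic}. Clearly (i) implies (ii) and (iii).

Assume that (iv) fails. A finite abelian group that is not cyclic contains $(\Z/p\Z)^2$ for some prime $p$. So there are compact open subgroups $N'\subset N$ with $N/N'\cong(\Z/p\Z)^2$. The number $D=1/(2\theta_G(N'))$ is admissible, since it is half the measure of $N'^\perp$. It violates the conclusion of Theorem~\ref{thm:obstruction}. Hence both (ii) and (iii) fail.
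\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fields}]
The groups $\R$, $\C$ and $\Q_p$ satisfy condition (iv) of Theorem~\ref{thm:main}. The additive group of any other local field is isomorphic to $\Q_p^n$ with $n\ge2$, or to $\F_q((t))$ with $q$ a power of $p$. Give the ring of integers measure $1$. For every $j\in\Z$ there are then compact open subgroups $N'\subset N$ with $\theta_G(N')=p^j$ and $N/N'\cong(\Z/p\Z)^2$.

Suppose that a set of density $D$ is universal for sampling or for interpolation. Theorem~\ref{thm:obstruction} gives $\dist(p^jD,\Z)\le p^{-2}$ for all $j\in\Z$. This bound implies
\[
\dist(p^{j+1}D,\Z)=p\,\dist(p^jD,\Z)
\]
for all $j$, so all these distances vanish. Thus $p^jD\in\Z$ for every $j\in\Z$, which is impossible for $D>0$.
\end{proof}

\end{document}
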